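\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}_{12}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Finite-Dimensional Reductions of the Integral R-Operator\\
from a First-Order Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Chicherin, Derkachov and Spiridonov
for the restriction of the general R-operator to a finite-dimensional
representation. It covers the group $\SL$, Verma modules of $\mathfrak{sl}_2$
and Faddeev's modular double. The star-triangle integrals are replaced by a
first-order commutation relation, applied once for each linear factor of a
finite-dimensional vector. The answer appears as a product of Lax operators,
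so the same calculation proves the agreement with fusion.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

For a symmetry algebra of rank one, the Yang--Baxter equation
\[
\mathbb{R}_{12}(u-v)\,\mathbb{R}_{13}(u)\,\mathbb{R}_{23}(v)
=\mathbb{R}_{23}(v)\,\mathbb{R}_{13}(u)\,\mathbb{R}_{12}(u-v)
\]
has solutions of two rather different kinds. Finite-dimensional
representations give matrices, which can be built by fusion~\cite{KRS}.
The principal series of $\SL$ and of the modular double~\cite{F} give integral
operators \cite{BT,CD14,DKM,DM}. At special spins a principal series contains a
finite-dimensional subrepresentation, and on it the integral operator
becomes a matrix of differential or difference operators.

Chicherin, Derkachov and Spiridonov~\cite{CDS} found this matrix in closed form.
Their main result consists of three reduction formulae, which are
\eqref{redC}, \eqref{redV} and \eqref{redM} below, and of their agreement with
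fusion. They derive the first and the third at generic spin, by evaluating a
complex or a hyperbolic star-triangle integral, and specialize the spin at the
end. The second is stated without the calculation. The comparison with fusion is
a separate computation, which uses the star-triangle relation again.
Analogous reductions were later obtained for the elliptic and hyperbolic modular
doubles \cite{CDS2,CS}, and the matrix factorizations of~\cite{CD15} take the
reduction formulae as their input.

We prove all three formulae by one argument in two steps. Let $M_\nu$ be the
intertwining operator, which is a function of the momentum. First, integration
over the second space shows that the R-operator acts on a product
$g(z_1)\Phi(z_2)$ through a one-variable operator $M_\alpha\,g\,M_{N-\alpha}$,
where $N$ is fixed by the first spin. Second, the finite-dimensional
representation is spanned by products $g$ of linear factors, and a single factor
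gives an operator of first order. In the rational case this is the Heisenberg
relation in the form
\begin{equation}\label{basic}
\partial^{\alpha}\,(z-x)\,\partial^{1-\alpha}=(z-x)\partial+\alpha .
\end{equation}
Inserting $M_{-\nu}M_\nu=1$ between the factors of $g$ now gives a product of
first-order operators. This product is the fused string of Lax operators, and
for the generating function it is the closed formula. We quote only the
integral form of $M_\nu$, which is part of the definition of the R-operator, and
elementary properties of the quantum dilogarithm. We also check convergence, and
find that two normalization constants printed in~\cite{CDS} need correction.

Several ingredients have a history. The second step of the derivation
in~\cite{CDS} also reads a factor of the kernel as the kernel of an intertwiner.
The fusion sections of that paper factorize the symbol of the Lax operator and
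telescope products of such symbols. The calculus of complex powers behind
\eqref{basic} appears in \cite{CDKK,Is}, and contiguous relations for
intertwiners are used in~\cite{CS}. Our identities \eqref{closedC} and
\eqref{closedM} are terminating cases of the operator star-triangle relation
(see \cite{CD14,Is}, and \cite{Z} for an elliptic version with difference
operators); we prove them from scratch. Our contribution is to show that the
first-order case suffices for the reduction and for the fusion at once.

Section~2 treats the rational case: the commutation relation, the R-operator,
its reduction, Verma modules and fusion. Section~3 takes the same steps for the
modular double. Throughout, $z_{ij}=z_i-z_j$, the operator $\mathrm{P}_{12}$
exchanges the two variables, and products of operators are ordered from left to
right by increasing index.

\section{The group $\SL$}

\subsection{The intertwining operator}\label{secMC}

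An index is a pair of complex numbers $(\nu,\bar\nu)$ with
$\nu-\bar\nu\in\mathbb{Z}$. We denote it by its first member, and numerical
constants are added to both members. Put
\[
[z]^\nu=z^\nu\bar z^{\bar\nu},\qquad h(\nu)=\tfrac12\Re(\nu+\bar\nu),
\qquad\text{so that}\quad \big|[z]^\nu\big|=|z|^{2h(\nu)} .
\]
The intertwining operator $M_\nu=[i\partial]^\nu$ multiplies
$e^{-i(pz+\bar p\bar z)}$ by $[p]^\nu$. Its integral form is~\cite{GGV}
\begin{equation}\label{kerC}
M_\nu f(z)=A(\nu)\int_{\mathbb C}[z-w]^{-1-\nu}f(w)\,d^2w,\qquad
A(\nu)=\frac{i^{-|\nu-\bar\nu|}}{\pi}\,
\frac{\Gamma\big(1+\frac{|\nu-\bar\nu|+\nu+\bar\nu}{2}\big)}
{\Gamma\big(\frac{|\nu-\bar\nu|-\nu-\bar\nu}{2}\big)} .
\end{equation}
For $h(\nu)\ge0$ the kernel is the distribution given by analytic continuation.

Let $n=(n,\bar n)$ be a pair of non-negative integers. The finite-dimensional
representation with $2s=n$ consists of the polynomials of degree at most $n$ in
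$z$ and $\bar n$ in $\bar z$. It is spanned by the products
\begin{equation}\label{gC}
g(z)=\prod_{j=0}^{n-1}(z-x_j)\prod_{j=0}^{\bar n-1}(\bar z-\bar x_j),
\end{equation}
and $[z-x]^n$ is its generating function.

In the momentum representation $z=-i\partial/\partial p$. Hence, with $e=(1,0)$,
\[
M_\alpha\,(z-x)\,M_{e-\alpha}=(z-x)\,p+i\alpha=i\big((z-x)\partial+\alpha\big),
\]
and likewise in the barred variables. Insert $M_{-\nu}M_\nu=1$ between the
factors of \eqref{gC}, with $\nu=\alpha-e,\ \alpha-2e,\dots$\,. This gives
\begin{equation}\label{stringC}
M_\alpha\,g\,M_{n-\alpha}=F:=
i^{n+\bar n}\prod_{j=0}^{n-1}\big((z-x_j)\partial+\alpha-j\big)
\prod_{j=0}^{\bar n-1}\big((\bar z-\bar x_j)\bar\partial+\bar\alpha-j\big),
\end{equation}
an identity between differential operators on $p\ne0$. For $g=[z-x]^n$ we have
\begin{equation}\label{closedC}
F=[z-x]^{n-\alpha}\,[i\partial]^n\,[z-x]^{\alpha},
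\end{equation}
since both $\prod_{j=0}^{n-1}(t\partial_t+\alpha-j)$ and
$t^{n-\alpha}\partial_t^n\,t^\alpha$ multiply $t^k$ by
$\prod_{j=0}^{n-1}(k+\alpha-j)$.

\subsection{The general R-operator}

The R-operator for the spins $s$ and $\ell$ is \cite{DM}, \cite[Section~2.2]{CDS}
\[
\RR=\mathrm{P}_{12}\,[z_{12}]^{b}\,[i\partial_2]^{\beta}\,
[i\partial_1]^{\alpha}\,[z_{12}]^{a},
\]
where the indices are
\begin{equation}\label{parC}
\alpha=u+s-\ell,\qquad b=u+s+\ell+1,\qquad a=\alpha-2s-1,\qquad \beta=b-2s-1 .
\end{equation}
As usual, it is defined by analytic continuation in the parameters where its
integrals diverge. By \eqref{kerC}, it sends $g(z_1)\Phi(z_2)$ to
\[
A(\alpha)A(\beta)\,[z_{21}]^b\iint [z_2-w_1]^{-1-\alpha}\,g(w_1)\,
[w_{12}]^{a}\,\psi(w_2)\,d^2w_1\,d^2w_2,\qquad
\psi(w)=[z_1-w]^{2s-b}\,\Phi(w).
\]
Integrate over $w_2$ first. Up to its normalization, $[w_{12}]^a$ is the kernel
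of $M_{2s-\alpha}$. Therefore
\begin{equation}\label{oneC}
\RR\,g(z_1)\Phi(z_2)=\frac{A(\beta)}{A(2s-\alpha)}\,[z_{21}]^{b}\,
\big(M_\alpha\,g\,M_{2s-\alpha}\,\psi\big)(z_2),
\end{equation}
where $z_1$ is only a parameter.

\subsection{Reduction to a finite-dimensional representation}\label{secredC}

At $2s=n$ the operator in \eqref{oneC} is the one computed in \eqref{stringC}.
We need only check that the integrals converge and that nothing is lost at $p=0$.

Let $\Phi$ be smooth and $O(|z|^{4h(\ell)})$ at infinity, as are all smooth
vectors of the principal series of spin $\ell$. Take $u$ and $\ell$ in the open
set
\[
0<h(\alpha-n)<\tfrac12,\qquad h(b)<0 .
\]
Then $\psi$ is of class $C^{n+\bar n}$ and is $O(|w|^{-2-2h(\alpha-n)})$, so it
is bounded and integrable. The kernel of $M_{n-\alpha}$ lies in $L^1+L^2$.
The kernel of $M_\alpha$ is a distribution, so we pair with a Schwartz function
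$\chi(z_2)$ and let $M_\alpha$ act on $\chi$ by its transpose $M_\alpha^t$, the
multiplier $[-p]^\alpha$. By \eqref{kerC}, $M_\alpha^t\chi$ is smooth and
$O(|z|^{-2-2h(\alpha)})$, so $\varphi=g\,M_\alpha^t\chi$ is integrable.
Thus the double integral
\begin{equation}\label{pair}
\langle\chi,\,M_\alpha\,g\,M_{n-\alpha}\psi\rangle
:=\langle\varphi,\,M_{n-\alpha}\psi\rangle
=\langle M^t_{n-\alpha}\varphi,\,\psi\rangle
\end{equation}
converges absolutely and can be taken in either order. With $g=[z-x]^{2s}$ it is
holomorphic in the spin, so it is also the value reached by continuation from
generic~$s$.

By the convolution theorem, the Fourier transform of $M^t_{n-\alpha}\varphi$ is
a function in $L^\infty+L^2$. For $p\neq0$ it equals the transform of $F^t\chi$,
by the transpose of \eqref{stringC}. Hence $M^t_{n-\alpha}\varphi=F^t\chi$, and
\eqref{pair} equals $\langle\chi,F\psi\rangle$. In other words,
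\begin{equation}\label{local}
M_\alpha\,g\,M_{n-\alpha}\,\psi=F\psi .
\end{equation}
Substituting \eqref{local} and \eqref{closedC} in \eqref{oneC}, we obtain the
first reduction formula.

\emph{For $2s=n$ and $2\bar s=\bar n$, with $n,\bar n\in\mathbb{Z}_{\ge0}$,}
\begin{multline}\label{redC}
\RR\,[z_1-x]^n\,\Phi(z_2)=c\,[z_2-x]^{-u+\frac n2+\ell}\,
[z_{12}]^{u+\frac n2+\ell+1}\\
\times[\partial_2]^n\,[z_{12}]^{-u+\frac n2-\ell-1}\,
[z_2-x]^{u+\frac n2-\ell}\,\Phi(z_2),
\end{multline}
\[
c=i^{n+\bar n}(-1)^{b-\bar b}\,
\frac{A(u-\frac n2+\ell)}{A(-u+\frac n2+\ell)} .
\]
Apart from $c$, the operator on the right is polynomial in $u$ and $\ell$. So
\eqref{redC} continues to all $u$ and $\ell$ at which $c$ is finite. This includes
$2\ell=m$ and $\Phi=[z_2-y]^m$, where both representations are finite-dimensional.
The phase of $c$ is printed as $(-1)^{n+\bar n}$ in~\cite{CDS}; the two versions
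differ by a fourth root of unity.

\subsection{Verma modules}

Now all parameters are single complex numbers, still related by \eqref{parC}.
The R-operator on $\mathbb{C}[z_1,z_2]$ is \cite[Section~2.4]{CDS}
\begin{equation}\label{RV}
\RR=\mathrm{P}_{12}\,
\frac{\Gamma(z_{21}\partial_2-2s)}{\Gamma(z_{21}\partial_2+1-b)}\,
\frac{\Gamma(z_{12}\partial_1+a+1)}{\Gamma(z_{12}\partial_1-2s)},
\end{equation}
where each ratio is defined by Euler's integral
\[
\frac{\Gamma(z_{12}\partial_1+\rho)}{\Gamma(z_{12}\partial_1+\sigma)}f(z_1,z_2)
=\frac{z_{12}^{1-\sigma}}{\Gamma(\sigma-\rho)}\int_{z_2}^{z_1}
(w-z_2)^{\rho-1}(z_1-w)^{\sigma-\rho-1}f(w,z_2)\,dw .
\]
Let $\Re\alpha<0$, $\Re\beta<0$, $\Re a>-1$, and let $z_1<z_2$ be real.
When the two integrals are composed, the powers $\pm(2s+1)$ of the intermediate
difference cancel. So $\RR$ sends $g(z_1)\Phi(z_2)$ to the absolutely convergent
integral
\[
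\frac{z_{21}^b}{\Gamma(-\alpha)\Gamma(-\beta)}
\iint_{z_1<w_2<w_1<z_2}(z_2-w_1)^{-1-\alpha}\,g(w_1)\,w_{12}^a\,
(w_2-z_1)^{2s-b}\,\Phi(w_2)\,dw_1\,dw_2 .
\]
Again we integrate over $w_2$ first, and get
\begin{equation}\label{oneV}
\RR\,g(z_1)\Phi(z_2)=\frac{\Gamma(a+1)}{\Gamma(-\beta)}\,z_{21}^b\,
\partial_2^{\alpha}\,g(z_2)\,\partial_2^{2s-\alpha}\,z_{21}^{2s-b}\,\Phi(z_2).
\end{equation}
Here $\partial_2^\nu$ is the Riemann--Liouville operator with base point $z_1$:
with $t=z_{21}$,
\[
\partial_2^\nu\,t^\lambda=
\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+1-\nu)}\,t^{\lambda-\nu}.
\]
Expand $g(z_2)$ and $\Phi(z_2)$ in powers of $t$. The pair of terms $t^k$, $t^j$
contributes to \eqref{oneV}
\[
\frac{\Gamma(a+1)\,(-\beta)_j\,(j-2\ell)_k}{\Gamma(j+k+1-b)}\,t^{j+k},
\]
where $(\cdot)_k$ is the rising factorial. Thus \eqref{oneV} continues to all
parameters away from the poles of $\Gamma(a+1)$, and in particular to $2s=n$.

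On generic powers of $t$ we have $\partial^{-\nu}\partial^\nu=1$,
$\partial^\alpha\partial^{1-\alpha}=\partial$ and
$\partial^\alpha t\,\partial^{1-\alpha}=t\partial+\alpha$, which gives
\eqref{basic}. So the holomorphic halves of \eqref{stringC} and \eqref{closedC}
hold, without the factors of $i$. Substitution in \eqref{oneV} gives the second
reduction formula, first for generic $u,\ell$ and then by continuation.

\emph{For $2s=n\in\mathbb{Z}_{\ge0}$ and every polynomial $\Phi$,}
\begin{multline}\label{redV}
\RR\,(z_1-x)^n\,\Phi(z_2)=c\,(z_2-x)^{-u+\frac n2+\ell}\,
z_{12}^{u+\frac n2+\ell+1}\\
\times\partial_2^n\,z_{12}^{-u+\frac n2-\ell-1}\,
(z_2-x)^{u+\frac n2-\ell}\,\Phi(z_2),
\end{multline}
\[
c=(-1)^n\,\frac{\Gamma(u-\frac n2-\ell)}{\Gamma(-u+\frac n2-\ell)} .
\]
In~\cite{CDS} this constant is printed with the opposite sign and with $-u$ in
the numerator. The present version can be checked at $n=0$, where \eqref{RV}
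gives $\RR1=\Gamma(u-\ell)/\Gamma(-u-\ell)$ directly.

\subsection{Fusion}\label{secfusC}

The fused operator is already contained in \eqref{stringC}. Take the Lax operator
and the spinors
\[
\mathrm{L}(v)=\begin{pmatrix}v-\ell+z_2\partial_2&-\partial_2\\
z_2^2\partial_2-2\ell z_2&v+\ell-z_2\partial_2\end{pmatrix},\qquad
\lambda=(-z_1,\ 1),\qquad \mu_j=-\begin{pmatrix}1\\ x_j\end{pmatrix}.
\]
Then $\lambda\mu_j=z_1-x_j$, and
\begin{align*}
\lambda\,\mathrm{L}(v)\,\mu_j
&=z_{12}(z_2-x_j)\partial_2+(v-\ell)z_{12}+(v+\ell)(z_2-x_j)\\
&=z_{12}^{v+\ell+1}\big((z_2-x_j)\partial_2+v-\ell\big)z_{12}^{-v-\ell}.
\end{align*}
For $v=u+\frac n2-j$ we have $v-\ell=\alpha-j$ and $v+\ell+1=b-j$. In a product
of consecutive factors the inner powers of $z_{12}$ cancel. Hence \eqref{oneV}
and \eqref{stringC} give
\begin{equation}\label{fusC}
\RR\prod_{j=0}^{n-1}(\lambda\mu_j)\,\Phi(z_2)
=c\prod_{j=0}^{n-1}\Big(\lambda\,\mathrm{L}\big(u+\tfrac n2-j\big)\,\mu_j\Big)
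\Phi(z_2).
\end{equation}
For $\SL$ the same formula follows from \eqref{oneC}, with the barred factors
appended on both sides and with the constant of \eqref{redC}.

The right side of \eqref{fusC} has degree at most $n$ in $z_1$, so the
finite-dimensional subspace is invariant. It is symmetric in the $\mu_j$,
because the left side is, and the contraction with $\lambda$ symmetrizes the row
indices. It is therefore $c$ times the symmetrized product of Lax operators,
which is the fused R-operator of~\cite{KRS}.

\section{The modular double}

\subsection{The intertwining operator}

Let $\omega$, $\omega'$ have positive imaginary parts, with
$\omega\omega'=-\frac14$. Put $\omega''=\omega+\omega'$ and
$\hat p=\frac1{2\pi i}\partial_x$. From the quantum dilogarithm
\[
\gamma(x)=\exp\Big(-\frac14\int_{\mathbb{R}+i0}
\frac{e^{itx}}{\sin\omega t\,\sin\omega' t}\,\frac{dt}{t}\Big)
\]
we form the functions
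\[
G(x)=e^{-i\pi x^2/2}\,\frac{\gamma(x)}{\gamma(0)},\qquad
D_\nu(x)=\frac{G(x+\nu)}{G(x-\nu)},\qquad A(\nu)=\frac1{G(2\nu+\omega'')} .
\]
These are the $D$ and $A$ of \cite[Section~3.1]{CDS}. The letter $\eta$ will stand
for either $\omega$ or $\omega'$, and $\kappa=-2\pi i\eta$. We use the following
standard facts \cite{BT,FKV}.
\begin{enumerate}\itemsep=0pt
\item[1)] $G(x)G(-x)=1$. Hence $D_\nu$ is even and $A(\nu)A(-\nu-\omega'')=1$.
\item[2)] $D_\eta(x)=e^{\kappa x}+e^{-\kappa x}$. This is the difference
equation for $\gamma$.
\item[3)] $D_\nu$ is holomorphic for $|\Im x|<\Im(\nu+\omega'')$, and is
$O(e^{2\pi\Im\nu\,|\Re x|})$ in closed substrips.
\item[4)] For $-\Im\omega''<\Im\nu<0$ the intertwiner $M_\nu=D_\nu(\hat p)$ is
the convolution with the integrable function $D_{-\nu-\omega''}/A(\nu)$.
For other $\nu$ this holds by analytic continuation.
\end{enumerate}
The definition of $D$ as a ratio gives $D_\nu D_{-\nu}=1$ and
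\begin{equation}\label{cocycle}
D_{\mu+\nu}(x)=D_\mu(x\pm\nu)\,D_\nu(x\mp\mu),\qquad\text{in particular}\quad
D_\alpha(t\mp\eta)\,D_{\eta-\alpha}(t)=D_\eta(t\mp\alpha).
\end{equation}

The operator $e^{\pm\kappa\hat p}$ shifts $x$ to $x\mp\eta$, and
$f(\hat p)\,e^{\pm\kappa x}=e^{\pm\kappa x}f(\hat p\mp\eta)$. So \eqref{cocycle}
yields
\[
M_\alpha D_\eta(x)M_{\eta-\alpha}=\sum_\pm e^{\pm\kappa x}D_\eta(\hat p\mp\alpha),
\qquad
D_{\eta-\alpha}(x)M_\eta D_\alpha(x)=\sum_\pm D_\eta(x\mp\alpha)e^{\pm\kappa\hat p}.
\]
Both sums equal
$\sum_{\epsilon,\epsilon'=\pm1}e^{-\epsilon\epsilon'\kappa\alpha}
e^{\epsilon\kappa x}e^{\epsilon'\kappa\hat p}$.
The analogue of \eqref{basic} is thus
\begin{equation}\label{basicM}
\Lambda^\eta_\alpha(x):=M_\alpha\,D_\eta(x)\,M_{\eta-\alpha}
=D_{\eta-\alpha}(x)\,M_\eta\,D_\alpha(x),
\end{equation}
and $x$ may be shifted in it by any constant. The first product is computed in
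the momentum representation and the second in the coordinate one. We can pass
freely between the two for finite sums of monomials $e^{\mu x}e^{\nu\hat p}$,
since these monomials are linearly independent in both.

Let $N=n\omega+m\omega'=\eta_1+\dots+\eta_{n+m}$, with $n,m\in\mathbb{Z}_{\ge0}$.
The finite-dimensional representation of spin $s_0=-\omega''-N$ is spanned by
the products $g(x)=\prod_jD_{\eta_j}(x-y_j)$. By \eqref{cocycle}, its generating
function $D_N(x-y)$ is one of them, and $M_N$ is a finite-difference operator.
Inserting $M_{-\nu}M_\nu=1$ between the factors of $g$, we get
\begin{equation}\label{stringM}
M_\alpha\,g\,M_{N-\alpha}=F:=\prod_{j=1}^{n+m}\Lambda^{\eta_j}_{\alpha_j}(x-y_j),
\qquad \alpha_j=\alpha-\eta_1-\dots-\eta_{j-1}.
\end{equation}
For the generating function this product has the closed form
\begin{equation}\label{closedM}
M_\alpha\,D_N(x-y)\,M_{N-\alpha}=D_{N-\alpha}(x-y)\,M_N\,D_\alpha(x-y).
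\end{equation}
To prove it, set $y=0$ and use induction on $n+m$, the case $N=0$ being trivial.
Since $D_{N+\eta}(x)=D_\eta(x+N)D_N(x-\eta)$, we have
\begin{align*}
M_{\alpha+\eta}\,D_{N+\eta}(x)\,M_{N-\alpha}
&=\Lambda^\eta_{\alpha+\eta}(x+N)\,D_{N-\alpha}(x-\eta)\,M_N\,D_\alpha(x-\eta)\\
&=D_{N-\alpha}(x)\,\Lambda^\eta_{N+\eta}(x+\alpha)\,M_N\,D_\alpha(x-\eta)\\
&=D_{N-\alpha}(x)\,M_{N+\eta}\,D_{\alpha+\eta}(x).
\end{align*}
The first line uses the induction hypothesis. The first two factors on the right
of each of the first two lines multiply to
$D_{-\alpha}(x+N)\,M_\eta\,D_{N+\eta}(x+\alpha)$, by \eqref{cocycle} and the
second form in \eqref{basicM}. The last line uses the first form,
$\Lambda^\eta_{N+\eta}(x+\alpha)M_N=M_{N+\eta}D_\eta(x+\alpha)$, and
\eqref{cocycle}. This proves \eqref{closedM}.

\subsection{The R-operator and its reduction}

The R-operator for the spins $s_0$ and $s$ is \cite{CD14}, \cite[Section~3.2]{CDS}
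\begin{gather*}
\RR=\mathrm{P}_{12}\,D_b(x_{12})\,D_\beta(\hat p_2)\,D_\alpha(\hat p_1)\,D_a(x_{12}),\\
\alpha=u-\tfrac{s_0}2+\tfrac s2,\qquad b=u-\tfrac{s_0}2-\tfrac s2,\qquad
a=\alpha+s_0,\qquad\beta=b+s_0 .
\end{gather*}
Put $N=-\omega''-s_0$. By 1) and 4), the kernel of $M_\beta$ is
$D_{N-b}/A(\beta)$ and that of $M_{N-\alpha}$ is $A(a)D_a$. Integrating over the
second space first, exactly as in \eqref{oneC}, we obtain
\begin{equation}\label{oneM}
\RR\,g(x_1)\Phi(x_2)=\frac{D_b(x_{12})}{A(a)A(\beta)}\,
\big(M_\alpha\,g\,M_{N-\alpha}\,\psi\big)(x_2),\qquad
\psi(w)=D_{N-b}(x_1-w)\,\Phi(w).
\end{equation}

Now let $N=n\omega+m\omega'$. We check that the proof of \eqref{local} applies.
Let $\Phi$ be holomorphic and $O(e^{-2\pi\Im(s+\omega'')|\Re x|})$ in the strip
$|\Im x|\le\Im N$. This admits all entire functions that decay faster than
exponentially in horizontal strips. Take $x_1$ real, and $u,s$ in the open set
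\[
0<\Im(\alpha-N)<\Im\omega'',\qquad \Im b<0 .
\]
By 3), $\psi$ is holomorphic and exponentially decaying in the same strip.
By 4), the kernel of $M_{N-\alpha}$ is integrable. As test functions we take
$\chi=e^{-x^2+\xi x}$ with $\xi\in\mathbb{C}$. Here $M_\nu^t=M_\nu$, because
$D_\nu$ is even.

The Fourier transform $D_\alpha\hat\chi$ of $M_\alpha\chi$ is holomorphic and
rapidly decaying in a strip wider than $|\Im p|\le\Im N$. A shift of the contour
shows that $\varphi=g\,M_\alpha\chi$ is integrable, and that multiplication by
$g$ acts on $D_\alpha\hat\chi$ by the expected shifts of $p$. So the pairing
\eqref{pair}, with $N$ in place of $n$, converges absolutely, and the transpose
of \eqref{stringM} gives $M_{N-\alpha}\varphi=F^t\chi$. The shifts in $F$ have
imaginary parts at most $\Im N$ in absolute value, so
$\langle F^t\chi,\psi\rangle=\langle\chi,F\psi\rangle$ by Cauchy's theorem.
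Hence $M_\alpha\,g\,M_{N-\alpha}\psi=F\psi$. Substituting this and \eqref{closedM}
in \eqref{oneM}, we obtain the third reduction formula.

\emph{For $s_0=-\omega''-n\omega-m\omega'$, with $n,m\in\mathbb{Z}_{\ge0}$,}
\begin{multline}\label{redM}
\RR\,D_{n\omega+m\omega'}(x_1-y)\,\Phi(x_2)
=c\,D_{u-\frac{s_0}2-\frac s2}(x_{12})\,
D_{-u-\frac{s_0}2-\frac s2-\omega''}(x_2-y)\\
\times D_{n\omega+m\omega'}(\hat p_2)\,
D_{-u-\frac{s_0}2+\frac s2-\omega''}(x_{12})\,
D_{u-\frac{s_0}2+\frac s2}(x_2-y)\,\Phi(x_2),
\end{multline}
\[
c^{-1}=A\big(u+\tfrac{s_0}2+\tfrac s2\big)\,A\big(u+\tfrac{s_0}2-\tfrac s2\big).
\]
The operator on the right is meromorphic in $u$ and $s$, so \eqref{redM} extends
to the other values of these parameters by continuation. Formula \eqref{redM},
including its constant, is that of \cite[Section~3.3]{CDS}.

\subsection{Fusion}

The two Lax operators of the modular double \cite{BT,CDS} are, for $\eta=\omega'$
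and $\eta=\omega$,
\[
\mathrm{L}^\eta(v)=2\begin{pmatrix}
\sinh\kappa(2v-\hat p_2)&e^{-2\kappa x_2}\sinh\kappa(s+\omega''+\hat p_2)\\
e^{2\kappa x_2}\sinh\kappa(s+\omega''-\hat p_2)&\sinh\kappa(2v+\hat p_2)
\end{pmatrix}.
\]
Put $\lambda=(e^{\kappa x_1},e^{-\kappa x_1})$ and
$\mu=(e^{-\kappa y},e^{\kappa y})^t$, so that $\lambda\mu=D_\eta(x_1-y)$.
For $\alpha-b=s$ and $\sigma=\alpha+b-\eta$, relation \eqref{cocycle} gives
\begin{align*}
D_b(x_{21})\,\Lambda^\eta_\alpha(x_2-y)\,D_{\eta-b}(x_{21})
&=\sum_\pm D_\eta(x_2-y\mp\alpha)\,D_\eta\big(x_{21}\pm(b-\eta)\big)\,
e^{\pm\kappa\hat p_2}\\
&=\lambda\begin{pmatrix}
D_\eta(\hat p_2-\sigma)&e^{-2\kappa x_2}D_\eta(\hat p_2+s+\eta)\\
e^{2\kappa x_2}D_\eta(\hat p_2-s-\eta)&D_\eta(\hat p_2+\sigma)
\end{pmatrix}\mu .
\end{align*}
Since $e^{\kappa(\omega''-\eta)}=i$, the last matrix is $-i\,\mathrm{L}^\eta(v)$
with $2v=\alpha+b+\omega''-2\eta$. Apply this to each factor of \eqref{stringM},
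with $\alpha_j$ and $b_j=\alpha_j-s$ in place of $\alpha$ and $b$, and call the
corresponding spinors $\lambda_j$, $\mu_j$. The inner $D$-functions cancel, and
\eqref{oneM} becomes
\begin{gather*}
\RR\prod_{j=1}^{n+m}(\lambda_j\mu_j)\,\Phi(x_2)
=(-i)^{n+m}\,c\prod_{j=1}^{n+m}\big(\lambda_j\,\mathrm{L}^{\eta_j}(v_j)\,\mu_j\big)
\,\Phi(x_2),\\
v_j=u+\tfrac N2+\omega''-\eta_1-\dots-\eta_j .
\end{gather*}
If the $m$ half-periods $\omega'$ are listed first, the successive shifts of the
spectral parameter are those of \cite[Section~3.5]{CDS}. As in
Section~\ref{secfusC}, the right side shows that the finite-dimensional subspace
is invariant. The left side shows that the string is symmetric in the spinors
$\mu_j$ of each type. So the reduced R-operator equals the fused one, up to the
constant displayed.

\end{document}
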